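\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ve{\mathsf{e}}
\def\di{\partial}
\def\ri{\mathrm{i}}
\def\rd{\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\def\adj{\operatorname{adj}}
\def\II{\operatorname{II}}
\def\tr{\operatorname{tr}}
\def\Hess{\operatorname{Hess}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{The Classification of Twisted-Austere 3-Folds:\\ A Short Proof and a Missing Example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A submanifold $M\subset\R^n$ and a closed $1$-form $\mu$ on $M$ are a twisted-austere pair if $N^*M+\mu$ is special Lagrangian in $\C^n$. The classification theorem of Ivey and Karigiannis states that when $\dim M=3$, the base $M$ is austere or a cylinder. We show by an explicit hypersurface in $\R^4$ that this is false as stated. We then give a short and elementary proof of the corrected theorem: up to similarity, this hypersurface is the only exception. The proof uses the Gauss and Codazzi equations and the Cayley--Hamilton theorem in place of exterior differential systems.

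\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 53B25; 53C38; 53C40; 53D12
\end{abstract}

\section{Introduction}

A Lagrangian submanifold of $\C^n$ is \emph{special Lagrangian} if the holomorphic volume form has constant phase along it. Harvey--Lawson~\cite{HL} showed that such submanifolds are calibrated, and hence minimal. They also showed that the conormal bundle $N^*M\subset T^*\R^n=\C^n$ of a submanifold $M\subset\R^n$ is special Lagrangian exactly when $M$ is \emph{austere}, meaning that its principal curvatures in each normal direction are symmetric about zero. Bryant~\cite{Br} classified austere $3$-folds, and Dajczer--Florit~\cite{DF} treated austere submanifolds with Gauss map of rank two.

Borisenko~\cite{Bo}, and in general Karigiannis--Leung~\cite{KL}, modified this construction by translating the fibres of $N^*M$ by a $1$-form $\mu$ on $M$. When the result is special Lagrangian, $(M,\mu)$ is called a \emph{twisted-austere pair}. Ivey--Karigiannis~\cite{IK} stated two main theorems about such pairs with $M$ three-dimensional and not totally geodesic. The first \cite[Theorem~3.1]{IK} says that $M$ is ruled by lines or is a generalized helicoid in $\R^5$. The second \cite[Theorem~6.1]{IK} is the classification, which says that $M$ is austere or a cylinder. Its proof, the only one we know of, is an outline of a series of prolongations of Pfaffian systems, with cases according to the dimension of the first normal space.

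\emph{The second theorem is false as stated.} We will see that the hypersurface
\[
x_4=\sqrt2\,(x_1\cos x_3+x_2\sin x_3)
\]
in $\R^4$ is the base of a twisted-austere pair, although it is neither minimal nor a cylinder. We prove that it is the only exception, so that the conclusion of \cite[Theorem~6.1]{IK} holds for every other base, in any codimension and with any phase. We reprove the first theorem on the way. No result of~\cite{IK} or~\cite{Br} is assumed.

The statements in Section~\ref{sec:3folds} are due to Ivey--Karigiannis, as is the idea of differentiating one of the twisted-austere equations repeatedly along the rulings. We do this using the splitting tensor of the relative nullity foliation, whose differential equations are classical (see~\cite{Abe,DM}). The main simplification is that the successive derivatives obey a one-term recursion, so the Cayley--Hamilton theorem solves the resulting system in all codimensions at once.

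\medskip\noindent
\textbf{Plan of the paper and summary of results.}
Section~\ref{sec:prelim} recalls the twisted-austere equation and verifies the counterexample. Section~\ref{sec:3folds} proves Theorem~\ref{thm:ruled}, the alternative between rulings and helicoids. Section~\ref{sec:nonaustere} treats a base that is neither austere nor a cylinder. Proposition~\ref{prop:nilpotent} reduces it to one case, and Proposition~\ref{prop:exception} integrates that case. The corrected classification is Theorem~\ref{thm:class}, after which we locate the error in~\cite{IK}. An appendix contains one lemma of linear algebra. The descriptions of $\mu$ over cylinders and austere bases in \cite[Sections~4 and~5]{IK} are not needed, and we do not revisit them.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a smooth connected $3$-dimensional submanifold of $\R^n$, not necessarily complete, with second fundamental form $\II$. For a normal vector $\nu$ we put $A^\nu=\langle\nu,\II\rangle$, and for a $1$-form $\mu$ on $M$ we put $B=\nabla\mu$. We identify these tensors with their matrices in an orthonormal frame, and write $\sigma_j$ for the elementary symmetric functions of the eigenvalues. Thus $M$ is austere when $\tr A^\nu=\det A^\nu=0$ for all $\nu$. It is a \emph{cylinder} when some nonzero constant vector is everywhere tangent to it.

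\begin{Definition}
Let $L=N^*M+\mu\subset T^*\R^n=\C^n$ be the set of covectors at points of $M$ whose restriction to $TM$ is $\mu$. The pair $(M,\mu)$ is \emph{twisted-austere} if $L$ is special Lagrangian for some phase.
\end{Definition}

This property is preserved by \emph{similarities}, by which we mean isometries of $\R^n$ combined with dilations of $\C^n$. The tangent space to $L$ at $\mu-\nu$ is the sum of $(I+\ri(B+A^\nu))TM$ and $\ri NM$. Evaluating the symplectic form and the holomorphic volume form on it gives the following criterion.

\begin{Theorem}[Karigiannis--Leung {\cite[Section~2]{KL}}]
The pair $(M,\mu)$ is twisted-austere if and only if $B$ is symmetric and, for some constant $\phi$, we have $\Im\big({\rm e}^{\ri\phi}\det(I+\ri S)\big)=0$ for all $S=B+A^\nu$. In dimension three this equation reads
\begin{equation}\label{eq:main}
(1-\sigma_2(S))\sin\phi+(\sigma_1(S)-\sigma_3(S))\cos\phi=0 .
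\end{equation}
\end{Theorem}

\begin{Remark}\label{rmk:analytic}
Being minimal, $L$ is real analytic. The projection $L\to\R^n$ has constant rank, so its image $M$ is analytic and it has local analytic sections over $M$. These restrict to $\mu$ on $TM$, so $\mu$ is analytic too. Hence an analytic identity that holds on a nonempty open subset of $M$ holds on all of $M$.
\end{Remark}

\begin{Example}\label{ex:star}
Let $\xi=x_1\cos x_3+x_2\sin x_3$ and $\eta=-x_1\sin x_3+x_2\cos x_3$, and define
\[
M_*=\big\{x_4=\sqrt2\,\xi\big\}\subset\R^4,\qquad \mu_*=\rd(\xi\eta).
\]
We check from the definition that this pair is twisted-austere. The covectors restricting to $\mu_*$ are $\rd(\xi\eta)+r\,\rd(\sqrt2\,\xi-x_4)$ with $r\in\R$. So if $U(x_1,x_2,x_3,r)=\xi\eta+\sqrt2\,r\xi$, then $L_*=N^*M_*+\mu_*$ is given by
\[
z_j=x_j+\ri U_{x_j}\quad(j=1,2,3),\qquad z_4=-\ri\,(r+\ri U_r).
\]
This is a unitary image of the graph of $\rd U$. It therefore suffices to show that $\Im\det(I+\ri\Hess U)=0$, that is, $\sigma_1(\Hess U)=\sigma_3(\Hess U)$. We use the orthonormal frame
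\[
\cos x_3\,\di_1+\sin x_3\,\di_2,\qquad -\sin x_3\,\di_1+\cos x_3\,\di_2,\qquad \di_r,\qquad \di_3 .
\]
Since $\di_3\xi=\eta$ and $\di_3\eta=-\xi$, we have $\di_3U=\eta^2-\xi^2+\sqrt2\,r\eta$ and
\[
\Hess U=\begin{pmatrix}
0&1&\sqrt2&-2\xi\\
1&0&0&2\eta+\sqrt2\,r\\
\sqrt2&0&0&\sqrt2\,\eta\\
-2\xi&2\eta+\sqrt2\,r&\sqrt2\,\eta&\delta
\end{pmatrix},\qquad \delta=-4\xi\eta-\sqrt2\,r\xi .
\]
The trace is $\delta$. The principal $3\times3$ minors are $0$, $-2\delta-8\xi\eta$, $-\delta-8\xi\eta-4\sqrt2\,r\xi$ and $0$. Their sum is $-3\delta+4\delta=\delta$, as required.

The hypersurface $M_*$ is the graph of $g=\sqrt2\,\xi$, and
\[
\big(1+|\nabla g|^2\big)\Delta g-\Hess g\,(\nabla g,\nabla g)=-\sqrt2\,\xi\,(3+2\eta^2)+2\sqrt2\,\xi\eta^2=-3\sqrt2\,\xi .
\]
So no open subset of $M_*$ is minimal, and none is austere. Nor is any open subset a cylinder, because the components of the normal field $(\sqrt2\cos x_3,\sqrt2\sin x_3,\sqrt2\,\eta,-1)$ are linearly independent functions on it.
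\end{Example}

\begin{Remark}
The slices $x_3=\text{const}$ of $L_*$ are paraboloids in affine Lagrangian $4$-planes. Joyce~\cite{J} constructed special Lagrangian submanifolds of this kind, and we do not claim that $L_*$ itself is new. What matters here is that it is a twisted conormal bundle over $M_*$.
\end{Remark}

\section{Twisted-austere 3-folds}\label{sec:3folds}

In this section and the next, $(M,\mu)$ is twisted-austere and $M$ is not totally geodesic. By the \emph{kernel} of $\II$ at a point we mean the common kernel of the $A^\nu$.

\begin{Theorem}[cf.\ {\cite[Theorem~3.1]{IK}}]\label{thm:ruled}
We have $\cos\phi\ne0$, and one of the following holds.
\begin{enumerate}[$(i)$]\itemsep=0pt
\item The kernel of $\II$ is nonzero at every point, and $M$ is ruled by lines.
\item $M$ lies in a $5$-dimensional affine subspace, and is congruent to an open subset of a generalized helicoid
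\begin{equation}\label{eq:helicoid}
\big\{\big(\alpha s,\ t_0{\rm e}^{\ri\alpha_0s},\ t_1{\rm e}^{\ri\alpha_1s}\big): s,t_0,t_1\in\R\big\}\subset\R\times\C^2,\qquad \alpha,\alpha_0,\alpha_1>0 .
\end{equation}
In this case $M$ is austere.
\end{enumerate}
\end{Theorem}

The theorem follows from the next three propositions. We index tangent frames by $0,1,2$, and write $\widehat S$ for the lower right $2\times2$ block of a $3\times 3$ matrix $S$.

\begin{Proposition}\label{prop:algebra}
We have $\cos\phi\neq0$; put $\tau=-\tan\phi$. Each nonzero $A=A^\nu$ has one positive, one negative and one zero eigenvalue. If $\ve_0,\ve_1,\ve_2$ is an orthonormal frame with $A\ve_0=0$, and $v=(B_{01},B_{02})^{\rm T}$, then
\begin{equation}\label{eq:linear}
B_{00}=\tau,\qquad \Lambda(A)=0,\qquad \Lambda(B)=\tau|v|^2,
\end{equation}
where $\Lambda$ is the linear functional
\begin{align*}
\Lambda(S)&=(1+\tau^2)\tr\widehat S+v^{\rm T}\big(\adj\widehat S\,\big)v\\
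&=(1+\tau^2+v_2^2)S_{11}-2v_1v_2S_{12}+(1+\tau^2+v_1^2)S_{22}.
\end{align*}
\end{Proposition}

\begin{proof}
Apply~\eqref{eq:main} along the line $S=B+tA$, $t\in\R$. If $\cos\phi=0$, then $\sigma_2(S)=1$, that is, $(\tr S)^2=2+|S|^2$. The affine function $\tr S$ then has no zero, so it is constant. Hence $|S|$ is constant, which contradicts $A\ne0$. Thus $\cos\phi\ne0$, and the coefficient of $t^3$ in~\eqref{eq:main} gives $\det A=0$.

The argument of the nonzero number $\det(I+\ri S)$ is constant, and its derivative at $t=0$ is $\tr\big(A(I+B^2)^{-1}\big)$. So $A$ is not semidefinite, which proves the claim about eigenvalues. The coefficient of $t^2$ in~\eqref{eq:main} is $-(\sin\phi+B_{00}\cos\phi)\det\widehat A$, so $B_{00}=\tau$. Now
\[
\sigma_1(S)=\tau+\tr\widehat S,\quad
\sigma_2(S)=\tau\tr\widehat S+\det\widehat S-|v|^2,\quad
\sigma_3(S)=\tau\det\widehat S-v^{\rm T}\big(\adj\widehat S\,\big)v,
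\]
and~\eqref{eq:main} becomes $\Lambda(B+tA)=\tau|v|^2$.
\end{proof}

\begin{Proposition}\label{prop:lines}
If the kernel of $\II$ is nonzero at every point, then $M$ is ruled by lines. Where $\II\neq0$, the kernel is the tangent line to the ruling.
\end{Proposition}

\begin{proof}
On the dense open set where $\II\ne0$, the kernel is a line by Proposition~\ref{prop:algebra}. Let $\ve_0$ be a local unit vector field spanning it. The Codazzi equation gives
\begin{equation}\label{eq:codazzi}
(\nabla_{\ve_0}\II)(X,Y)=(\nabla_X\II)(\ve_0,Y)=-\II(\nabla_X\ve_0,Y).
\end{equation}
The left side is symmetric in $X,Y$, and the right side vanishes for $Y=\ve_0$. So $\nabla_{\ve_0}\ve_0$ lies in the kernel. It is orthogonal to $\ve_0$, so it is zero. As $\II(\ve_0,\ve_0)=0$, the integral curves of $\ve_0$ are straight. By analyticity they stay straight when extended as geodesics of $M$, and limits of these geodesics give lines through the remaining points.
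\end{proof}

The last proposition is a case of results of Bryant~\cite{Br} and Barbosa--Dajczer--Jorge~\cite{BDJ}, once the first paragraph of its proof is known. We give a direct argument.

\begin{Proposition}\label{prop:helicoid}
If the kernel of $\II$ is zero at some point, then case $(ii)$ of Theorem~$\ref{thm:ruled}$ holds.
\end{Proposition}

\begin{proof}
We work near that point, where the kernel remains zero. By Proposition~\ref{prop:algebra} and Lemma~\ref{lem:singular}, each tangent space contains a plane $\Pi$ with $\II(\Pi,\Pi)=0$. Let $\ve_2$ be a unit tangent vector orthogonal to $\Pi$. The map $JX=\II(X,\ve_2)$ is injective on $\Pi$, so each unit vector of $\Pi$ is annihilated by some nonzero $A^\nu$. By~\eqref{eq:linear}, $B$ restricts to $\tau I$ on $\Pi$. Given any $A^\nu\ne0$, choose an orthonormal basis $\ve_0,\ve_1$ of $\Pi$ with $A^\nu\ve_0=0$. Then $v_1=A^\nu_{11}=0$, and $\Lambda(A^\nu)=0$ gives $A^\nu_{22}=0$. Thus $\II(\ve_2,\ve_2)=0$, and $M$ is austere.

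It follows that $\ve_2$ spans the top eigenspace of $\sum_r(A^{\nu_r})^2$, for an orthonormal normal frame $\nu_r$, so $\Pi$ is smooth. For sections $X,Y$ of $\Pi$, put $\Gamma(X,Y)=\langle\nabla_XY,\ve_2\rangle$. The Codazzi equation $(\nabla_X\II)(Y,Y)=(\nabla_Y\II)(X,Y)$ reads
\[
2\Gamma(X,Y)\,JY=\Gamma(Y,X)\,JY+\Gamma(Y,Y)\,JX .
\]
Taking $X,Y$ independent shows that $\Gamma$ is skew, and then that $3\Gamma=0$. So $\Pi$ is tangent to a foliation by pieces of planes. We parametrize $M$ by
\[
x=c(s)+t_0\ve_0(s)+t_1\ve_1(s),
\]
where $c$ is a unit speed orthogonal trajectory and $\ve_0,\ve_1$ is an orthonormal frame of $\Pi$ along $c$ with $\ve_i'\perp\Pi$. The vectors $c',\ve_0',\ve_1'$ are independent because $J$ is injective.

The equation $\II(x_s,x_s)=0$ says that $c''+\sum t_i\ve_i''$ is a multiple of $c'+\sum t_i\ve_i'$ modulo $\Pi$. At $t_0=t_1=0$ this gives $c''\in\Pi$. Then, modulo $\Pi$, the vector $\ve_i''$ is a multiple of $c'+t_i\ve_i'$ for every small $t_i\ne0$, so $\ve_i''\in\Pi$. Hence $c',\ve_0',\ve_1'$ have constant inner products. After rotating $\ve_0,\ve_1$ by a constant angle and adding a constant combination of them to $c$, we may take these three vectors to be orthogonal, of lengths $\alpha,\alpha_0,\alpha_1$. Differentiating $\langle c',\ve_j\rangle=\langle\ve_i',\ve_j\rangle=0$ now gives $c''=0$ and $\ve_i''=-\alpha_i^2\ve_i$, which integrates to~\eqref{eq:helicoid}. Remark~\ref{rmk:analytic} extends the conclusions to all of $M$.
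\end{proof}

\section{Pairs with non-austere bases}\label{sec:nonaustere}

In this section we assume that \emph{$M$ is neither austere nor a cylinder}. Then case $(i)$ of Theorem~\ref{thm:ruled} holds, and $M$ is not minimal, since $\det A^\nu=0$ for all $\nu$. We work on an open set where the mean curvature is nonzero, with $\ve_0$ a unit vector field along the rulings. Up to sign, the \emph{splitting tensor} is the endomorphism
\[
PX=\nabla_X\ve_0
\]
of $\ve_0^\perp\subset TM$. Since $\II(\ve_0,\cdot)=0$, it is also the derivative of $\ve_0$ as an $\R^n$-valued function. If $P$ vanished on an open set, then $\ve_0$ would be locally constant there, and $M$ would be a cylinder by Remark~\ref{rmk:analytic}. So we may assume that $P$ is nowhere zero.

\subsection{Differentiating along the rulings}

\begin{Proposition}\label{prop:nilpotent}
We have $P^2=0$. If $\ve_1$ is a unit vector spanning the image of $P$, then $v_1=B(\ve_0,\ve_1)$ satisfies $3v_1^2=1+\tau^2$.
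\end{Proposition}

\begin{proof}
Fix a point and a normal vector $\nu$ there with $\tr A^\nu\ne0$. The tangent space is constant along the ruling, so we may keep $\nu$ and the frame constant along it. Let $a=\widehat{A^\nu}$, which is invertible near the point, and let a dot denote the derivative in the direction $\ve_0$. We claim that
\[
\dot a=-aP,\qquad \dot P=-P^2,\qquad \dot v=-2P^{\rm T}v .
\]
The first equation is~\eqref{eq:codazzi}. By the Gauss equation, the curvature tensor vanishes when one of its arguments is $\ve_0$, so $\nabla^2_{\ve_0,X}=\nabla^2_{X,\ve_0}$. Applying this to $\ve_0$ and to $\mu$, and using that $B(\ve_0,\ve_0)=\tau$ is constant, we get the other two:
\[
\dot PX=\nabla_X\nabla_{\ve_0}\ve_0-\nabla_{PX}\ve_0=-P^2X,\qquad
\langle\dot v,X\rangle=(\nabla_XB)(\ve_0,\ve_0)=-2\langle v,PX\rangle .
\]

Put $h=a^{-1}$. Then $\dot h=Ph$, so $Ph$ is symmetric, and hence so is every $P^jh$. The derivative of $P^jh$ is $(1-j)P^{j+1}h$. In particular $Ph$ is constant along the ruling, and the functions $m_j=v^{\rm T}P^jh\,v$ satisfy
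\[
\dot m_j=-(j+3)\,m_{j+1}.
\]
Divide the equation $\Lambda(A^\nu)=0$ by $\det a$ and differentiate it three times. We obtain
\begin{equation}\label{eq:moments}
(1+\tau^2)\tr h=-m_0,\qquad (1+\tau^2)\tr(Ph)=3m_1,\qquad m_2=0,\qquad m_3=0 .
\end{equation}
Here $m_0\neq0$, because $\tr h=\tr a/\det a\ne0$. By the Cayley--Hamilton theorem, $m_{j+2}=m_{j+1}\tr P-m_j\det P$, so
\[
m_0\det P=m_1\tr P,\qquad m_1\det P=0 .
\]
Multiplying the first equation by $\det P$ shows that $\det P=0$. So the symmetric matrix $Ph$ has rank one, say $Ph=\epsilon\,\ve_1\ve_1^{\rm T}$ with $\epsilon\neq0$. Then $m_1=\epsilon v_1^2$, and the second equation of~\eqref{eq:moments} gives $1+\tau^2=3v_1^2$. In particular $m_1\ne0$, so $\tr P=0$ and $P^2=0$.
\end{proof}

\subsection{The nilpotent case}

\begin{Proposition}\label{prop:exception}
We have $\sin\phi=0$. After a similarity, $M$ is an open subset of $M_*\subset\R^4\subset\R^n$, and $\mu=\mu_*+\rd\ell$ for a linear function $\ell$ on $\R^4$.
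\end{Proposition}

\begin{proof}
We show that $M$ is ruled by planes, and then compare coefficients in~\eqref{eq:linear} with respect to linear coordinates on those planes. Choose the sign of $\ve_1$ so that the constant $v_1$ is positive, and put $\lambda=\tau/v_1$.

\medskip\noindent
\emph{Step 1: coordinates.} The map $\ve_0$ into the unit sphere has rank one. So locally $\ve_0=\ve_0(s)$, where $s$ is a submersion from $M$ to $\R$ and $\ve_0'=\ve_1$. Since $P\ve_1=0$, each level set of $s$ is tangent to the fixed plane $\Pi(s)$ spanned by $\ve_0(s)$ and $\ve_1(s)$. Taking an orthogonal trajectory $c(s)$, we can therefore parametrize $M$ by
\[
x=c(s)+t\,\ve_0(s)+u\,\ve_1(s),\qquad c'=\gamma,\quad \ve_0'=\ve_1,\quad \ve_1'=-\ve_0+\kappa,\qquad \gamma,\kappa\perp\Pi .
\]
(Compare \cite[Section~4]{DM}.) The vector field $D=\di_s+u\di_t-t\di_u$ is orthogonal to $\Pi$, because
\[
V:=Dx=\gamma+u\kappa .
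\]
Put $R=|V|^2$ and $\ve_2=D/\sqrt R$. We have $\II(\Pi,\Pi)=0$, and $\di_u=\ve_1$ is not in the kernel of $\II$. So $\II(\di_u,D)$, which is the normal part of $\kappa$, is nonzero. Hence $\gamma$ and $\kappa$ are independent.

Write $\mu=\rd f$ locally. Then $f_{tt}=\tau$ and $f_{tu}=v_1$, so
\[
f=v_1\Big(\tfrac12\lambda(t^2+u^2)+tu+t\,p(s)+q(s,u)\Big)
\]
for some functions $p$ and $q$. Define
\[
y=\tfrac12(q_u-p'),\qquad W=y^2+u^2+pu+q_s,\qquad \theta=t+y .
\]
The functions $y$ and $W$ depend only on $(s,u)$, and
\[
Df=v_1(W-\theta^2),\qquad f_u=v_1(\theta+y+p'+\lambda u),\qquad f_{uu}=v_1(2y_u+\lambda).
\]
Since $V_t=0$, we have $\sqrt R\,v_2=B(\di_t,D)=\di_t(Df)=-2v_1\theta$.

\medskip\noindent
\emph{Step 2: the equations.} Substituting this value of $v_2$ and $1+\tau^2=3v_1^2$ into $\Lambda$ gives
\[
v_1^{-2}R\,\Lambda(S)=(3R+4\theta^2)\,S(\di_u,\di_u)+4S(Z,D),\qquad Z:=D+\theta\di_u=\di_s+u\di_t+y\di_u .
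\]
So the equations $\Lambda(A^\nu)=0$ say that $\II(Z,D)=0$, that is, $ZV$ is tangent to $M$ and equals $\nabla_ZD$. Differentiating $\langle V,\ve_0\rangle=\langle V,\ve_1\rangle=0$ shows that its components along $\ve_0$ and $\ve_1$ are $0$ and $-\langle V,\kappa\rangle=-\frac12R_u$. Thus, for some function $\zeta(s,u)$,
\begin{equation}\label{eq:ZV}
ZV=\gamma'+u\kappa'+y\kappa=\zeta\,(\gamma+u\kappa)-\tfrac12R_u\ve_1,\qquad\text{and hence}\qquad ZR=2\zeta R .
\end{equation}
It follows that $B(Z,D)=(Z-\zeta)Df+\frac12R_uf_u$. The equation $\Lambda(B)=\tau|v|^2$, multiplied by $R/(2v_1^3)$, becomes
\[
(3R+4\theta^2)\,y_u+\lambda R+2(Z-\zeta)(W-\theta^2)+R_u(\theta+y+p'+\lambda u)=0 .
\]
As $Z\theta=u+Zy$, the left side is a quadratic polynomial in $\theta=t+y$ whose coefficients do not depend on $t$. All three must vanish:
\begin{gather}
\zeta=-2y_u,\label{eq:c2}\\
R_u=4(u+Zy),\label{eq:c1}\\
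(3y_u+\lambda)R+2(ZW-\zeta W)+R_u(y+p'+\lambda u)=0 .\label{eq:c0}
\end{gather}

\medskip\noindent
\emph{Step 3: leading coefficients.} Project the first equation of~\eqref{eq:ZV} orthogonally onto the span of $\gamma$ and $\kappa$. The two components show that $\zeta$ and $y-u\zeta$ are affine in $u$. With~\eqref{eq:c2} this gives $y_{uu}=2\zeta_u=-4y_{uu}$. So $y_u=\beta(s)$ and $\zeta=-2\beta$.

Now $R$ and $W$ are quadratic in $u$, with leading coefficients $k=|\kappa|^2>0$ and $1+\beta^2+\beta'$. The coefficient of $u$ in~\eqref{eq:c1} gives
\begin{equation}\label{eq:k}
k=2(1+\beta^2+\beta'),
\end{equation}
so $W$ has leading coefficient $k/2$. The coefficients of $u^2$ in $ZR=2\zeta R$ and in~\eqref{eq:c0} then give
\[
k'+6\beta k=0,\qquad k'+(9\beta+3\lambda)k=0 .
\]
Subtracting, we find that $\beta=-\lambda$ is constant. Then $k$ is constant by~\eqref{eq:k}, and so
\[
\beta=\lambda=0,\qquad k=2 .
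\]
In particular $\sin\phi=0$, $v_1=1/\sqrt3$, $\zeta=0$ and $y=y(s)$.

\medskip\noindent
\emph{Step 4: integration.} Equations~\eqref{eq:c1} and~\eqref{eq:ZV} reduce to
\[
\langle\gamma,\kappa\rangle=2y',\qquad \kappa'=-2\ve_1,\qquad \gamma'=-y\kappa-2y'\ve_1 .
\]
Differentiating the first gives $y''=-y$, so $(y\ve_0+y'\ve_1)'=y'\kappa$ is orthogonal to $\Pi$. The only property of $c$ used in the computation was $c'\perp\Pi$, so we may replace $c$ by $c-y\ve_0-y'\ve_1$. This replaces $t$ by $t+y$. It does not change $D$, which is determined by $D\perp\Pi$ and $Ds=1$, nor $\theta=-B(\ve_0,D)/(2v_1)$. So we may assume that $y=0$.

Then $\gamma$ is constant, and after a dilation $|\gamma|=\sqrt3$. The frame $\ve_0$, $\ve_1$, $\kappa/\sqrt2$, $\gamma/\sqrt3$ is orthonormal. It is determined by its initial value, since $\ve_0'=\ve_1$, $\ve_1'=-\ve_0+\kappa$ and $\kappa'=-2\ve_1$. Hence, after an isometry of $\R^n$, we have in $\R^4$
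\[
c=\big(0,0,\sqrt3s,0\big),\quad
\ve_0=\tfrac1{\sqrt3}\big(\cos\sqrt3s,\sin\sqrt3s,0,\sqrt2\big),\quad
\ve_1=\big({-\sin\sqrt3s},\cos\sqrt3s,0,0\big).
\]
In the notation of Example~\ref{ex:star}, this gives $\xi=t/\sqrt3$, $\eta=u$ and $x_4=\sqrt2\,\xi$.

Finally, $y=0$ means that $q=p'u+q_0(s)$, and~\eqref{eq:c0} becomes $(p'''+3p')u+q_0''=0$. So $p$ is a linear combination of $1$, $\cos\sqrt3s$ and $\sin\sqrt3s$, and $q_0$ is affine. Thus there is a linear function $\ell$ on $\R^4$ with $v_1p=\ell(\ve_0)$ and $v_1q_0=\ell(c)+\text{const}$, and then $f=\xi\eta+\ell(x)+\text{const}$. By Remark~\ref{rmk:analytic}, the conclusions $M\subset M_*$ and $\mu=\mu_*+\rd\ell$ hold globally.
\end{proof}

\section{Classification results}\label{sec:class}

We can now state the corrected form of \cite[Theorem~6.1]{IK}.

\begin{Theorem}\label{thm:class}
Suppose that $M^3\subset\R^n$ is connected and not totally geodesic, and that $(M,\mu)$ is twisted-austere. Then at least one of the following holds:
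\begin{enumerate}[$(i)$]\itemsep=0pt
\item $M$ is austere;
\item $M$ is a cylinder;
\item $\sin\phi=0$ and, after a similarity, $M$ is an open subset of the hypersurface $M_*\subset\R^4$ of Example~$\ref{ex:star}$, with $\mu=\mu_*+\rd\ell$ for a linear function $\ell$.
\end{enumerate}
Conversely, every pair described in $(iii)$ is twisted-austere and satisfies neither $(i)$ nor $(ii)$.
\end{Theorem}

\begin{proof}
If $(i)$ and $(ii)$ both fail, then $(iii)$ holds by Proposition~\ref{prop:exception}. The converse follows from Example~\ref{ex:star}, because adding $\rd\ell$ to $\mu_*$ only translates $L_*$.
\end{proof}

In particular, the statement of \cite[Theorem~6.1]{IK} holds unchanged if $\sin\phi\ne0$, or if $M$ lies in no $4$-dimensional affine subspace.

\begin{Remark}
The example is lost in the last sentence of the proof of \cite[Theorem~6.1]{IK}. The symmetric matrix $(P_{ij})$ used there is our $Ph$. The last case considered there has $P_{12}=P_{22}=A^3_{11}=0$ and $3v_1^2=\sec^2\phi$, which is the conclusion of Proposition~\ref{prop:nilpotent}. A prolongation, which is not written out, is said to force $M$ to be totally geodesic in that case. By Proposition~\ref{prop:exception} the case is indeed impossible when $\sin\phi\neq0$, but for $\sin\phi=0$ it contains $(M_*,\mu_*)$.
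\end{Remark}

\appendix
\section{Appendix}

The following lemma was used in the proof of Proposition~\ref{prop:helicoid}. It is the part of \cite[Appendix~A.2]{IK} that we need, and it is proved, as there, by expanding a determinant along a line.

\begin{Lemma}\label{lem:singular}
Let $\mathcal V$ be a vector space of singular symmetric bilinear forms on $\R^3$ with zero common kernel. If $\mathcal V$ contains an indefinite form $A$, then there is a plane on which every member of $\mathcal V$ restricts to zero.
\end{Lemma}

\begin{proof}
Choose a basis $w_0,w_1,w_2$, not necessarily orthonormal, in which the only nonzero entries of $A$ are $A_{12}=A_{21}=1$. For all $C\in\mathcal V$ and $t\in\R$,
\[
0=\det(C+tA)=C_{00}\big(C_{11}C_{22}-(C_{12}+t)^2\big)+2C_{01}C_{02}(C_{12}+t)-C_{01}^2C_{22}-C_{02}^2C_{11}.
\]
So $C_{00}$, $C_{01}C_{02}$ and $C_{01}^2C_{22}+C_{02}^2C_{11}$ vanish identically on $\mathcal V$. A product of linear functions on a vector space vanishes identically only if one of the factors does. After exchanging $w_1$ and $w_2$ if necessary, we therefore have $C_{01}\equiv0$. Since $w_0$ is not in the common kernel, $C_{02}\not\equiv0$, and so $C_{11}\equiv0$. The span of $w_0$ and $w_1$ is the required plane.
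\end{proof}

\end{document}
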